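\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\f}{\mathbf f}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\epsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

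\begin{document}

\title[A short proof of the depth aspect sup-norm bound]{Sup-norms of newforms on compact arithmetic surfaces: a short proof of the depth aspect bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Saha that a newform of level $p^n$ on an indefinite quaternion division algebra over $\Q$ has sup-norm $O(p^{n(5/24+\eps)})$. The necessary decay of matrix coefficients is deduced from the uniqueness of the local newvector and one quadratic congruence. No classification of representations, Whittaker formula or stationary phase analysis is used. The proof covers composite levels, including even ones, and also gives the general theorem of Hu and Saha on families with decaying matrix coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Fix an indefinite quaternion division algebra $D$ over $\Q$, of reduced discriminant $d_D$. An Eichler order of level $N$, with $(N,d_D)=1$, determines a cocompact subgroup $\Gamma_0^D(N)$ of $\SL_2(\R)$. Let $f$ be a Hecke--Maass newform for this group, with trivial character and Laplace eigenvalue $\lambda$, scaled so that $|f|^2$ has mean value $1$. Write $N_1$ for the least positive integer whose square is divisible by $N$. The bound $\|f\|_\infty\ll_{\lambda,\eps}N^{1/2+\eps}$ has been improved as follows:
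\begin{itemize}
\item $\|f\|_\infty\ll_{\lambda,\eps}N^{11/24+\eps}$ (Templier \cite{T}, 2010);
\item $\|f\|_\infty\ll_{\lambda,\eps}N_1^{1/2+\eps}$, the \emph{local bound} (Marshall \cite{M}, 2016);
\item $\|f\|_\infty\ll_{\lambda,\eps}N^{1/24+\eps}N_1^{5/12}$ (Saha \cite{S2}, 2020);
\item $\|f\|_\infty\ll_{\lambda,p,\eps}N^{5/24+\eps}$ for $N=p^n$ and $p$ an odd prime (Hu and Saha \cite{HS}, 2020).
\end{itemize}
The last result was the first to break the local bound for newforms in the depth aspect. The purpose of this paper is to give a simpler proof of it, in the following form.

\medskip

\textbf{Theorem A.} (see Corollary \ref{c:new}) \emph{Let $f$ be as above, and let $N'$ be the product of the primes dividing $N$. Then
$$\|f\|_\infty\ll_{D,\lambda,\eps}N'\,N^{\frac5{24}+\eps}.$$
In particular, if $N=p^n$ for any prime $p\nmid d_D$, then $\|f\|_\infty\ll_{D,\lambda,p,\eps}p^{n(\frac5{24}+\eps)}$.}

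\begin{remark}
Corollary \ref{c:new} allows arbitrary weights. It contains \cite[Theorem A and Corollary 4.9]{HS}, where the level is odd, and so it supplies the sup-norm input for the subconvexity bound \cite[Theorem B]{HS}. The general result \cite[Theorem 4.6]{HS} is recovered in Corollary \ref{c:gen}.
\end{remark}

We now describe the argument. Let $\Phi$ be the matrix coefficient of a suitable translate $v$ of a local newvector of conductor $p^n$. The main step in \cite{HS} is to show that $\Phi(g)\ll_p p^{j/2-n/4}$ when $g\in\GL_2(\Z_p)$ is diagonal modulo $p^j$ but not modulo $p^{j+1}$, with $j\ge1$. That proof treats principal series and dihedral supercuspidal representations separately. It imports integral formulas for the Whittaker newvector and a description of the support of $\Phi$, and then applies stationary phase in each case. Hu and Saha point out that their global argument needs much less than this estimate.

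We prove only $\Phi(g)\ll_p p^{j-n/4}$, which is enough. Expand $v$ in characters of a principal congruence subgroup of level about $p^{n/4}$. The diagonal torus permutes these characters, and \emph{the part of $v$ belonging to any one orbit has all the invariance of $v$}. By uniqueness of the newvector, only one orbit occurs. Hence $|\Phi(g)|$ is at most the proportion of this orbit that $g$ maps back into it. That proportion is bounded by counting the solutions of a congruence $\alpha t^2\equiv\beta$.

Two other inputs of \cite{HS} are also replaced by direct arguments. The dimension bound taken there from \cite{S1} follows, up to a harmless factor, by applying newform theory to twists. The lattice point count taken from \cite{S2} follows by choosing the coordinates of a lattice point one at a time. Apart from textbook material, the only result that we quote is Casselman's newform theorem, stated as \eqref{e:cass} below.

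Several ideas here come from earlier work. The global argument is the amplification method of Iwaniec and Sarnak \cite{IS}, with primes and their squares kept apart as in \cite{BHM}. The translate $v$ and the use of its matrix coefficient as a test function come from \cite{M,S1}. Filtering the support of that function by tidy lattices is the idea of \cite{HS}, and Section \ref{s:global} is a condensed form of their argument. It is also known that newvectors are sums of torus translates of microlocal lifts \cite{N} or minimal vectors \cite{HNS}; see \cite{H}, and \cite{HPY} for $p=2$. The closest work is that of Assing and Toma \cite{AT} on $\Gamma_0(p^{4n})$ with $p$ odd. They observed that volume estimates for these localized vectors bound newvector matrix coefficients without stationary phase. Their direct argument gives a weaker level exponent, which they then improve to $5/24$ using matrix coefficient bounds. What we add is that no localized vector has to be constructed. Newform theory alone forces a decomposition that is good enough for $5/24$, for every prime and every conductor at once.

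\section{Preliminaries}

\subsection{Basic notations}

\subsubsection*{Groups and representations}
All implied constants may depend on $D$, and $\eps>0$ may change from line to line. Put $G=D^\times$, and write $\nr$ and $\tr$ for the reduced norm and trace. Fix a maximal order $\cO$. Put $G_p=G(\Q_p)$ and $K_p=\cO_p^\times$, and give $K_p$ volume $1$. We identify $D\otimes\R$ with $M_2(\R)$, and $\cO_p$ with $M_2(\Z_p)$ for $p\nmid d_D$. The $L^2$-norm of an automorphic form is taken with respect to the invariant probability measure.

For a non-zero vector $v$ in a unitary representation $\pi$, put $\Phi_v(g)=\langle\pi(g)v,v\rangle/\langle v,v\rangle$. For a function $\kappa$ on a group, put $\kappa^*(g)=\overline{\kappa(g^{-1})}$.

\subsubsection*{Newvectors}
Let $K_1(j)$ be the group of matrices in $\GL_2(\Z_p)$ with bottom row congruent to $(0,1)$ modulo $p^j$. By \cite[Theorem 1]{C}, every infinite-dimensional irreducible admissible representation $\sigma$ of $\GL_2(\Q_p)$ has a conductor exponent $a(\sigma)\ge0$ such that
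\begin{equation}\label{e:cass}
\dim\sigma^{K_1(j)}=\max\big(0,\ j+1-a(\sigma)\big)\qquad(j\ge0).
\end{equation}
A \emph{newvector} is a non-zero vector fixed by $K_1(a(\sigma))$.

\subsubsection*{Lattices}
As in \cite{HS}, a lattice $\cL\subseteq\cO$ is \emph{tidy} if $1\in\cL$ and the square of the exponent of the group $\cO/\cL$ divides the index $[\cO:\cL]$. The same definition applies to lattices in $\cO_p$, where it is invariant under conjugation by $K_p$. Tidy lattices at finitely many primes cut out a tidy lattice in $\cO$, whose index is the product of the local indices.

\subsection{A counting result}
Fix a $\Z$-basis $1,\omega_1,\omega_2,\omega_3$ of $\cO$, and let $\|\alpha\|$ be the largest absolute value of a coordinate of $\alpha$. The following bounds are due to Saha \cite{S2}. The use of the divisor bound for square norms is familiar from \cite{HT}.

\begin{proposition}\label{p:count}
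Let $\cL\subseteq\cO$ be tidy of index $N$, and let $X\ge1$. Then
\begin{align}
\#\{\alpha\in\cL:\|\alpha\|\le X\}&\ll X^2+X^4/N,\label{e:c1}\\
\#\{\alpha\in\cL:\|\alpha\|\le X,\ \nr\alpha\text{ is a square}\}&\ll_\eps X^\eps(X+X^3/N).\label{e:c2}
\end{align}
\end{proposition}

\begin{proof}
Regard $\cL'=\cL/\Z$ as a sublattice of $\cO/\Z=\Z^3$. Let $h_i>0$ generate the group of $i$-th coordinates of those vectors in $\cL'$ whose earlier coordinates vanish. Then $h_1h_2h_3=N$. Each $h_i$ divides the exponent of $\cO/\cL$, so $h_i\le\sqrt N$. The $i$-th coordinate of a vector in $\cL'$ is determined modulo $h_i$ by the earlier ones. So the number of vectors of $\cL'$ in $[-X,X]^3$ is at most
$$\prod_{i=1}^3\Big(1+\frac{2X}{h_i}\Big)\ll X+\frac{X^2}{\sqrt N}+\frac{X^3}N\ll X+\frac{X^3}N.$$
Each has $O(X)$ lifts $\alpha$ with $\|\alpha\|\le X$, which gives \eqref{e:c1}.

The integers contribute $O(X)$ to \eqref{e:c2}. For $\alpha\notin\Z$, the integer $\Delta=(\tr\alpha)^2-4\nr\alpha=(2\alpha-\tr\alpha)^2$ depends only on $\alpha$ modulo $\Z$. It is $O(X^2)$, and it is non-zero because $D$ is a division algebra. If $\nr\alpha=n^2$, then $\Delta=(\tr\alpha-2n)(\tr\alpha+2n)$. By the divisor bound, this leaves $O_\eps(X^\eps)$ choices for $\tr\alpha$, and hence for $\alpha$, in each class modulo $\Z$.
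\end{proof}

\section{Local vectors}

Let $p\nmid d_D$, and let $\pi$ be an infinite-dimensional irreducible admissible unitary representation of $G_p$. Suppose that $v\in\pi$ generates an irreducible representation $V$ of an open subgroup $U\subseteq K_p$. Put
$$\kappa_v=[K_p:U]\,\dim V\cdot\overline{\Phi_v}\,\mathbf 1_U.$$
Schur orthogonality gives
\begin{equation}\label{e:schur}
\pi(\kappa_v)v=v,\qquad\kappa_v*\kappa_v^*=\kappa_v.
\end{equation}

\begin{definition}\label{d:type}
Let $A>0$ and $M\ge1$. We say that $v$ has \emph{type} $(A,M)$ if, for some $U$ as above, there are finitely many tidy lattices $\cL_i\subseteq\cO_p$ and weights $w_i\ge0$ such that
$$|\kappa_v|\le\sum_iw_i\mathbf 1_{\cL_i},\qquad\sum_iw_i\le A,\qquad\sum_i\frac{w_i}{[\cO_p:\cL_i]}\le\frac AM.$$
\end{definition}

Thus $A$ bounds the maximum of the majorant, and $A/M$ bounds its mean over $\cO_p$. The next result is proved in Section \ref{s:local}.

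\begin{proposition}\label{p:new}
Suppose that $\pi$ has unramified central character and that $n=a(\pi)\ge1$. Put $r=\lceil n/2\rceil$ and $m=\max(0,\lfloor r/2\rfloor-1)$. Then some $G_p$-translate of the newvector has type $\big(16(2r+1)p^{r+1},\,p^m\big)$.
\end{proposition}

\section{The main global result}\label{s:global}

\subsection{Statement of the main theorem}
In this section $\pi$ is an infinite-dimensional irreducible unitary automorphic representation of $G(\A)$. Put
$$C=\prod_{p\nmid d_D}p^{a(\pi_p)},\qquad C_1=\prod_{p\mid C}p^{\lceil a(\pi_p)/2\rceil},\qquad C'=\prod_{p\mid C}p.$$
Let $\phi=\phi_\infty\otimes\bigotimes_p\phi_p\in\pi$ satisfy $\|\phi\|_2=1$. We assume throughout that $\phi_p$ is $K_p$-fixed for all $p\nmid C$. We also assume that the Casimir eigenvalue $\lambda$ of $\pi_\infty$, and all $\SO(2)$-weights occurring in $\phi_\infty$, are at most $T$ in absolute value.

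\begin{theorem}\label{t:main}
Suppose that for each $p\mid C$ some $G_p$-translate of $\phi_p$ has type $(A_p,M_p)$. Put $A=\prod_{p\mid C}A_p$ and $M=\prod_{p\mid C}M_p$. Then
$$\|\phi\|_\infty\ll_{T,\eps}(C'M)^\eps A^{1/2}M^{-1/6}.$$
\end{theorem}

\begin{corollary}\label{c:new}
Suppose that for each $p\mid C$ the central character of $\pi_p$ is unramified and $\phi_p$ is a newvector. Then $\|\phi\|_\infty\ll_{T,\eps}C'\,C^{5/24+\eps}$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:main} with Proposition \ref{p:new}. The product over $p\mid C$ of the factors $16(2r+1)$ is $O_\eps(C^\eps)$ by the divisor bound. Since $m\ge(r-3)/2$ and $r\le(n+1)/2$, the exponent of $p$ in the rest of $A^{1/2}M^{-1/6}$ is
\[\frac{r+1}2-\frac m6\le\frac{5r}{12}+\frac34\le\frac{5n+23}{24}.\qedhere\]
\end{proof}

Theorem A is the case in which $\phi$ is the adelization of $f$, so that $C=N$.

The next corollary is not needed for Theorem A. Its hypotheses hold for every family controlled by $(\eta_1,\delta;\eta_2)$ in the sense of \cite[Definition 3.6]{HS}, so it gives \cite[Theorem 4.6]{HS}.

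\begin{corollary}\label{c:gen}
Fix $0\le\eta_1\le\eta_2$ and $\delta,c\ge0$. Suppose that for each $p\mid C$ some translate $v$ of $\phi_p$ satisfies the following, with $r=\lceil a(\pi_p)/2\rceil$ and with fixed implied constants.
\begin{enumerate}
\item There is a tidy order $\cR\subseteq\cO_p$ of index $\ll p^{\eta_1r+c(\eta_2-\eta_1)}$ such that $v$ generates an irreducible representation of $\cR^\times$ of dimension $\ll p^{\delta r}$.
\item For each $\eta\in(\eta_1,\eta_2]$ there is a tidy lattice $\cL^\eta\subseteq\cO_p$ of index $\gg p^{\eta r-c}$ such that $|\Phi_v|\ll p^{c+(\eta-\eta_2)r}$ on $\cR^\times\setminus\cL^\eta$.
\end{enumerate}
Then $\|\phi\|_\infty\ll_{T,\eps}(C')^x\,C_1^{\frac\delta2+\frac{\eta_1}2-\frac{\eta_2}6+\eps}$, where $x$ depends only on $\eta_1,\eta_2,c$, and $x=0$ if $\eta_1=\eta_2$.
\end{corollary}

\begin{proof}
Take $U=\cR^\times$ and $\cL_0=\cR$, and write $N_i=[\cO_p:\cL_i]$. The group $\cR^\times$ contains $1+p\cR$. For $\alpha\in\cR$ it also contains $\alpha+t$, unless $t\in\Z_p$ is a root modulo $p$ of the monic quadratic $\nr(\alpha+t)$. So it has density at least $\max(p^{-4},1-2/p)\ge1/16$ in $\cR$, and $[K_p:U]\le16N_0$. If $\eta_1=\eta_2$, the single lattice $\cL_0$ shows that $v$ has type $(O(p^{(\delta+\eta_1)r}),1)$.

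Otherwise put $\theta_i=\eta_1+i(\eta_2-\eta_1)/r$ for $0\le i\le r$, and $\cL_i=\cL^{\theta_i}$ for $i\ge1$. Given $g\in U$, take the largest $i$ with $g\in\cL_i$. Then $|\Phi_v(g)|\ll p^{(\theta_i-\eta_2)r+O(1)}$, by (2) if $i<r$ and trivially if $i=r$. So we may take $w_i\ll N_0\,p^{(\delta+\theta_i-\eta_2)r+O(1)}$. As $N_0/N_i\ll p^{(\eta_1-\theta_i)r+O(1)}$ for all $i$, the vector $v$ has type $(A_p,p^{\eta_2r})$ with $A_p\ll(r+1)p^{(\delta+\eta_1)r+O(1)}$. In both cases Theorem \ref{t:main} and the divisor bound finish the proof.
\end{proof}

\subsection{The proof of Theorem \ref{t:main}}
Translating $\phi$, we may assume that $\phi_p$ itself has type $(A_p,M_p)$. As $\phi_\infty$ is a sum of at most $2T+1$ orthogonal weight vectors, we may assume that it has a single weight $k$. Twisting by a character $|\nr|_\A^{it}$, which affects neither $|\phi|$ nor the hypotheses, we may assume that $\phi$ is invariant under the scalars $\R_{>0}$ at infinity.

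Put $H=\SL_2(\R)\times G(\A_\f)$. Embed $\Gamma=\{\gamma\in D^\times:\nr\gamma>0\}$ as a discrete subgroup of $H$ by $\gamma\mapsto(\gamma/\sqrt{\nr\gamma},\gamma)$. Then $\phi$ is a function on $\Gamma\backslash H=D^\times\R_{>0}\backslash G(\A)$. By strong approximation and the compactness of $\Gamma_0^D(1)\backslash\SL_2(\R)$, we have $H=\Gamma\cdot(\mathcal J\times\prod_pK_p)$ for a fixed compact set $\mathcal J$. It therefore suffices to bound $\phi(g)$ for $g\in\mathcal J\times\prod_pK_p$. We scale the Haar measure on $\SL_2(\R)$ so that $\Gamma\backslash H$ has volume $1$.

\subsubsection*{Test functions}
At $p\mid C$ take $\kappa_p=\kappa_{\phi_p}$, and let $F_p$ be its majorant from Definition \ref{d:type}.

At infinity, fix a compact neighbourhood $B$ of $1$ in $\SL_2(\R)$ that is left $\SO(2)$-invariant. Put
$$I=\int_B|\Phi_{\phi_\infty}|^2,\qquad\kappa_\infty=I^{-1}\,\overline{\Phi_{\phi_\infty}}\,\mathbf 1_B.$$
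The vector $\pi_\infty(\kappa_\infty)\phi_\infty$ has weight $k$, so it is a multiple of $\phi_\infty$. Pairing with $\phi_\infty$ shows that it equals $\phi_\infty$. The Casimir operator is $-\frac14(Y_1^2+Y_2^2-Y_3^2)$, where $Y_1=\mat100{-1}$, $Y_2=\mat0110$ and $Y_3=\mat01{-1}0$. Hence $\sum_i\|Y_i\phi\|_2^2=4\lambda+2k^2$. Since $|\Phi_{\phi_\infty}(\exp Y)-1|\le\|Y\phi\|_2$, it follows that $I\gg_T1$. So $\kappa_\infty*\kappa_\infty^*$ is supported in $BB^{-1}$ and bounded by $\|\kappa_\infty\|_2^2=I^{-1}\ll_T1$.

At the remaining primes we use an amplifier. For $(n,d_DC)=1$, let $T_n$ be $n^{-1/2}$ times the indicator function of the set of $x\in\prod_{p\nmid C}\cO_p$ with $\nr x\in n\prod_{p\nmid C}\Z_p^\times$. Let $\lambda(n)$ be its eigenvalue on $\phi$. The Hecke relations are
\begin{equation}\label{e:hecke}
T_n^*(x)=T_n(nx),\qquad(T_m*T_n)(x)=\sum_{e\mid(m,n)}T_{mn/e^2}(x/e).
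\end{equation}
For a prime $\ell\nmid d_DC$ they give $|\lambda(\ell)^2-\lambda(\ell^2)|=1$, so $|\lambda(\ell)|\ge\frac12$ or $|\lambda(\ell^2)|\ge\frac12$. Put
$$L=c_\eps(C')^\eps M^{1/3}.$$
If $c_\eps$ is large enough, then $[L,2L]$ contains $\gg L/\log L$ primes $\ell\nmid d_DC$, since only $O(\log2C')$ primes are excluded. So for one exponent $j\in\{1,2\}$, the set $\cN$ of their powers $\ell^j$ with $|\lambda(\ell^j)|\ge\frac12$ has $\gg L/\log L$ elements. Put $\kappa_\ur=\sum_{n\in\cN}T_n/\lambda(n)$.

By construction and \eqref{e:schur}, the function $\kappa=\kappa_\infty\kappa_\ur\prod_{p\mid C}\kappa_p$ on $H$ satisfies $\pi(\kappa)\phi=|\cN|\phi$.

\subsubsection*{The pre-trace inequality}
We have $|\cN|\phi(g)=\int_{\Gamma\backslash H}\phi(h)\sum_{\gamma\in\Gamma}\kappa(g^{-1}\gamma h)\,dh$. Applying Cauchy--Schwarz and unfolding, we get
$$|\cN|^2|\phi(g)|^2\le\sum_{\gamma\in\Gamma}(\kappa*\kappa^*)(g^{-1}\gamma g).$$
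Here $\kappa_p*\kappa_p^*=\kappa_p$ by \eqref{e:schur}, while \eqref{e:hecke} gives
$$|(\kappa_\ur*\kappa_\ur^*)(x)|\le4\sum_{m,n\in\cN}\ \sum_{e\mid(m,n)}T_{mn/e^2}(nx/e).$$
Suppose that $\gamma$ contributes to the term $(m,n,e)$, and put $\alpha=n\gamma/e$ and $q=mn/e^2$. The supports at the finite places force $\alpha\in\cO$ and $\nr\alpha=q$. The support at infinity forces $\|\alpha\|\le c_0\sqrt q$ for a fixed $c_0\ge1$. As $n/e$ is a unit at each $p\mid C$, the contribution is $O_T(q^{-1/2}F(\alpha))$, where $F(\alpha)=\prod_{p\mid C}F_p(g_p^{-1}\alpha g_p)$.

The value $q=1$ arises from $|\cN|\ll L$ triples $(m,n,e)$. Any other value arises from at most two triples, and has the form $\ell\ell'$ or $(\ell\ell')^2$ with primes $\ell,\ell'\in[L,2L]$, possibly equal. Hence, with $\alpha$ running over $\cO$,
\begin{equation}\label{e:amp}
|\cN|^2|\phi(g)|^2\ll_TL\sum_{\|\alpha\|\le c_0}F(\alpha)+\frac1L\sum_{\|\alpha\|\le2c_0L}F(\alpha)+\frac1{L^2}\sum_{\substack{\|\alpha\|\le4c_0L^2\\ \nr\alpha\text{ a square}}}F(\alpha).
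\end{equation}

\subsubsection*{Conclusion}
Multiplying out the product that defines $F$, we get $F=\sum_iw_i\mathbf 1_{\cL_i}$ on $\cO$. Here the $\cL_i\subseteq\cO$ are tidy, and their indices $N_i$ and weights satisfy $\sum w_i\le A$ and $\sum w_i/N_i\le A/M$. By Proposition \ref{p:count}, the function $\mathbf 1_{\cL_i}$ contributes
$$\ll_\eps L+\frac1L\Big(L^2+\frac{L^4}{N_i}\Big)+\frac{L^\eps}{L^2}\Big(L^2+\frac{L^6}{N_i}\Big)\ll L^\eps\Big(L+\frac{L^4}{N_i}\Big)$$
to the right side of \eqref{e:amp}. Summing with the weights $w_i$ and dividing by $|\cN|^2$, we obtain
$$|\phi(g)|^2\ll_{T,\eps}L^\eps A\Big(\frac1L+\frac{L^2}M\Big)\ll_\eps(C'M)^\eps AM^{-1/3}.$$
This proves Theorem \ref{t:main}.\qed

\section{Matrix coefficients of newvectors}\label{s:local}

It remains to prove Proposition \ref{p:new}. We keep its notation $\pi,n,r,m$. The prime $p$ may equal $2$.

\subsection{Notations}
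Put $K=\GL_2(\Z_p)$, $h_t=\mat t001$, and $K(i)=1+p^iM_2(\Z_p)$ for $i\ge1$. For $i,i'\ge0$ put
$$J(i,i')=\big\{\mat abcd\in K:\ p^i\mid b,\ p^{i'}\mid c\big\}.$$
This group is the conjugate of $\Z_p^\times K_1(i+i')$ by $h_{p^i}$. If $i+i'\ge1$, it is generated by its diagonal, upper unipotent and lower unipotent elements.

Let $s=n-r$, so that $s\in\{r-1,r\}$, and let $J=J(r,s)$. By \eqref{e:cass}, the $J$-fixed vectors of $\pi$ form a line. It is spanned by a unit vector $v$ that is a translate of a newvector. We take $U=J(1,0)$, which contains $J$ and has index $p+1$ in $K$. Note that $v$ lies in the $K$-stable space $\pi^{K(r)}$.

\subsection{The dimension bound}
Exact formulas for $\dim\pi^{K(r)}$ are known \cite{MY}, but a crude bound is enough. The irreducibility argument below is the one in \cite{HS}.

\begin{lemma}\label{l:dim}
The representation $V$ of $U$ generated by $v$ is irreducible, and
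$$[K:U]\dim V\le(2r+1)p^{r+1}.$$
\end{lemma}

\begin{proof}
The orthogonal projection onto a subrepresentation of $V$ commutes with $J$. So it sends $v$ to a multiple of $v$, hence to $0$ or $v$. As $v$ generates $V$, the projection is zero or the identity.

Decompose $\pi^{K(r)}\supseteq V$ under the matrices $h_t$ with $t\in\Z_p^\times$. The eigenspaces are indexed by the $(p-1)p^{r-1}$ characters $\chi$ of $\Z_p^\times/(1+p^r\Z_p)$. Extend $\chi$ to $\Q_p^\times$. In the twist $\pi\otimes(\chi^{-1}\circ\det)$, the $\chi$-eigenspace is fixed by $K(r)$ and by all these $h_t$, and so by $h_{p^r}K_1(2r)h_{p^r}^{-1}$. By \eqref{e:cass}, its dimension is at most $2r+1$. Finally, $(p+1)(p-1)p^{r-1}\le p^{r+1}$.
\end{proof}

\subsection{Decay away from the torus}

\begin{lemma}\label{l:decay}
Let $g=\mat abcd\in U$ and $j=\min(\ord_pb,\ord_pc,m)$. Then $|\Phi_v(g)|\le8p^{j-m}$.
\end{lemma}

\begin{proof}
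We may assume that $j<m$. Then $k:=\lfloor r/2\rfloor=m+1\ge2$. Since $2(r-k)\ge r$, the map $X\mapsto1+p^{r-k}X$ identifies the additive group $M_2(\Z/p^k\Z)$ with $K(r-k)/K(r)$. So there is an orthogonal decomposition
$$\pi^{K(r)}=\bigoplus_{\xi\in M_2(\Z/p^k\Z)}W_\xi,$$
where $1+p^{r-k}X$ acts on $W_\xi$ by $\exp(2\pi i\tr(\xi X)/p^k)$. For $h\in K$ we have $\pi(h)W_\xi=W_{h\xi h^{-1}}$. Write $v=\sum_\xi v_\xi$, and let $\Omega=\{\xi:v_\xi\ne0\}$.

\smallskip
\emph{Step 1: $\Omega$ is a single orbit of the diagonal subgroup of $K$.} A diagonal $h\in K$ fixes $v$, so $\pi(h)v_\xi=v_{h\xi h^{-1}}$. An element of $J\cap K(r-k)$ fixes $v$ and preserves each $W_\xi$, so it fixes each $v_\xi$. This applies to all upper and lower unipotent elements of $J$, because $r\ge s\ge r-k$. Therefore the sum of the $v_\xi$ over any one orbit in $\Omega$ is a non-zero $J$-fixed vector. It is then a multiple of $v$, so that orbit is all of $\Omega$. In particular, $\|v_\xi\|^2=1/|\Omega|$ for every $\xi\in\Omega$.

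\smallskip
\emph{Step 2: the shape of $\Omega$.} The diagonal elements of $K(r-k)$ fix each $v_\xi$, so every $\xi\in\Omega$ has zero diagonal. Thus, for some $x$ and $y$,
$$\Omega=\{\xi_t:t\in(\Z/p^k\Z)^\times\},\qquad\xi_t=\begin{pmatrix}0&tx\\t^{-1}y&0\end{pmatrix}.$$
If $p\mid y$, then $\mat1{p^{r-1}\Z_p}01$ acts trivially on every $W_{\xi_t}$, and $v$ is fixed by $J(r-1,s)$. If $p^2\mid x$, then $\mat10{p^{r-2}\Z_p}1$ acts trivially on every $W_{\xi_t}$, and $v$ is fixed by $J(r,s-1)$, since $s-1\ge r-2$. Either conclusion contradicts $a(\pi)=r+s$. Hence $p\nmid y$ and $p^2\nmid x$.

\smallskip
\emph{Step 3: a congruence.} We have $\Phi_v(g)=\sum_{\xi\in\Omega}\langle\pi(g)v_\xi,v_{g\xi g^{-1}}\rangle$. By Step 1, $|\Phi_v(g)|$ is at most the proportion of units $t$ for which $g\xi_tg^{-1}\in\Omega$. For such $t$ the upper left entry $(bdyt^{-1}-acxt)/\det g$ of this matrix vanishes, that is,
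$$acx\,t^2\equiv bdy\pmod{p^k}.$$
If $t$ and $u$ are two solutions, then $p^k$ divides $acx(t^2-u^2)$, and hence also $bdy(t^2-u^2)$. Now $a$, $d$, $y$ are units, $p^2\nmid x$, and one of $b$, $c$ has valuation $j$. As $k-1=m$, it follows that $t^2\equiv u^2\pmod{p^{m-j}}$. A unit has at most four square roots modulo a prime power. So the solutions lie in at most four unit classes modulo $p^{m-j}$, out of at least $p^{m-j}/2$.
\end{proof}

\subsection{The proof of Proposition \ref{p:new}}
For $0\le j\le m$, let $\cL_j$ be the lattice of matrices in $M_2(\Z_p)$ that are diagonal modulo $p^j$. It contains $1$ and has quotient $(\Z/p^j\Z)^2$, so it is tidy of index $p^{2j}$. Lemmas \ref{l:dim} and \ref{l:decay} give
$$|\kappa_v|\le8(2r+1)p^{r+1}\sum_{j=0}^mp^{j-m}\,\mathbf 1_{\cL_j}.$$
Since $\sum_{j=0}^mp^{j-m}\le2$ and $\sum_{j=0}^mp^{j-m}p^{-2j}\le2p^{-m}$, the vector $v$ has type $(16(2r+1)p^{r+1},p^m)$. This proves Proposition \ref{p:new}, and with it Theorem A.\qed

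\end{document}
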